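\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Game-free groups from ladders and scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shelah and V\"ais\"anen proved that, for every cardinal
$\mu^+\geq\aleph_3$ in a set introduced by Magidor and Shelah, some
nonfree Abelian group of cardinality $\mu^+$ cannot be told apart from a
free group in the Ehrenfeucht--Fra\"\i ss\'e game of length
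$\mu\cdot\omega_1$. We give a short direct proof, in which one
construction serves for both regular and singular $\mu$. Apart from
textbook facts, it uses only the existence of scales. In particular, the
Magidor--Shelah existence theorem for almost free groups is obtained
along the way.\footnote{2020 Mathematics Subject Classification: 03E75,
03E04, 03C75, 20K20. Key words: almost free groups,
Ehrenfeucht--Fra\"\i ss\'e games, ladder systems, scales.}
\end{abstract}

\section{Introduction}

An Abelian group is almost free if all its subgroups of smaller
cardinality are free. There are nonfree almost free groups in every
cardinality $\aleph_n$ with $0<n<\omega$ \cite{Ek,Hill}, and in no
singular cardinality \cite{Sh52}; see \cite{EM} for the history. Magidor
and Shelah \cite{MS} constructed such groups, in ZFC, in all uncountable
cardinalities from the set $\C$ defined below. This set is cofinal in
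the first fixed point of the aleph function.

Games give a finer measure of how nearly free a group is. Mekler, Shelah
and V\"a\"an\"anen \cite{MSV} studied the Ehrenfeucht--Fra\"\i ss\'e game
of length $\omega_1$ between a group and a free group. V\"ais\"anen
\cite{V} called a group $\epsilon$-game-free if the second player wins
the game of length $\epsilon$, and found nonfree examples at successors
of regular cardinals. Shelah and V\"ais\"anen went on to successors of
singular cardinals. We give a new proof of their main theorem
\cite[Theorem 1.1]{SV}.

\begin{theorem}\label{main}
Let $\C$ be the least set of cardinals such that $\aleph_0\in\C$ and
$\nu^+,\nu^{+\kappa+1}\in\C$ whenever $\nu,\kappa\in\C$. If
$\mu\geq\aleph_2$ and $\mu^+\in\C$, then some nonfree Abelian group of
cardinality $\mu^+$ is $(\mu\cdot\omega_1)$-game-free.
\end{theorem}

The proof in \cite{SV} starts from the theorem of \cite{MS} and the
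canonical $\lambda$-systems of \cite{Sh161}. It develops a theory of
amalgamation for these systems and wins transversal games of length less
than $\mu$. It then applies results of \cite{V} to lengthen the games and
to pass from transversals to groups. None of these results is used here.

In Section~\ref{closed} we attach a ladder $c_\delta$ and a function
$f_\delta$ to each $\delta$ in a stationary set $E\subseteq\mu^+$ of
ordinals of a fixed cofinality $\theta$. The key point is
Proposition~\ref{key}. If $N$ is the union of a chain of small elementary
submodels, each belonging to $N$, then every $\delta\in E\setminus N$ is
separated from $E\cap N$. The ladder does the separating when the length
of the chain has cofinality other than $\theta$, and the function takes
care of the remaining case.

In Section~\ref{groups} we glue together copies of a smaller group along
these ladders and functions. Proposition~\ref{key} then gives both the
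almost freeness of the resulting group and the winning strategy. In
Section~\ref{conclusion} we see that the same construction supplies the
smaller groups. This proves Theorem~\ref{main}, with any member of $\C$
below $\mu$ in place of $\omega_1$. The paper \cite{SV} also has a
variant of the theorem for a set of cardinals defined by the existence of
certain $\lambda$-systems, and a consistency result on still longer
games. We do not treat these.

Several of the ideas come from earlier work. Pairing a ladder with a
scale at $\theta^{+\kappa+1}$ is due to Magidor and Shelah \cite{MS}.
Using a scale to escape from a chain of elementary submodels, with
$\theta\neq\cf\mu$, is the central idea of \cite[\S3]{SV}, and dividing
the game into periods of length $\mu$ comes from \cite{V}. Gluing along
ladders is classical \cite{Ek,EM}, and building blocks like ours occur in
\cite[\S7]{GS} and \cite{Sh1028}. Lemma~\ref{cover} is a standard covering
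argument, and Lemma~\ref{stat} is the usual proof that a scale has
stationarily many good points. Related freeness properties of scales are
proved in \cite{KMS,Sh1008}. The simplification lies in
Proposition~\ref{key} and its double use, which makes the analysis of
exact upper bounds in \cite{MS} unnecessary.

\section{Preliminaries}

All groups are Abelian, and regular cardinals are infinite. We write
$\Z^{(X)}$ for the free group with basis $X$, and $\Cof(\theta)$ for the
class of ordinals of cofinality $\theta$. A cub is a closed unbounded
set. For ordinal-valued functions on a regular cardinal, $f<^*g$ means
that $f(\xi)<g(\xi)$ for all large $\xi$. The lengths of games are
ordinal products.

\begin{definition}
Let $G$ be a group of uncountable cardinality $\lambda$, let $\Phi$ be
the free group of rank $\lambda$, and let $\epsilon$ be an ordinal. In
each round $s<\epsilon$ of the game, player~I chooses countably many
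elements of $G$ and of $\Phi$. Player~II replies with a countable set
$p_s\subseteq G\times\Phi$ whose domain and range cover these elements.
Player~II wins if $\bigcup_{s<\epsilon}p_s$ extends to an isomorphism
from a subgroup of $G$ onto a subgroup of $\Phi$. The group $G$ is
\emph{$\epsilon$-game-free} if II has a winning strategy.
\end{definition}

An $\epsilon$-game-free group is clearly $\epsilon'$-game-free for all
$\epsilon'<\epsilon$. The following facts about free groups are standard;
see \cite{EM}.

\begin{fact}\label{free}
\begin{enumerate}
\item[(a)] Subgroups of free groups are free. If $B/A$ is free, then
$B\cong A\oplus B/A$ by an isomorphism that is the identity on $A$.
\item[(b)] If $\langle A_j\mid j\leq\rho\rangle$ is an increasing
continuous chain of groups and every $A_{j+1}/A_j$ is free, then
$A_\rho/A_0$ is free.
\item[(c)] Suppose $\lambda$ is regular and uncountable, and a free group
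$A$ is the union of an increasing continuous chain
$\langle A_\alpha\mid\alpha<\lambda\rangle$ of subgroups of cardinality
less than $\lambda$. Then $A/A_\alpha$ is free for cub many $\alpha$.
\end{enumerate}
\end{fact}

The next fact is all that we need from pcf theory.

\begin{fact}[{\cite[Theorem II.1.5]{Shg}}]\label{scale}
Let $\mu$ be singular and $\kappa=\cf\mu$. There are an increasing
sequence $\langle\mu_\xi\mid\xi<\kappa\rangle$ of regular cardinals with
limit $\mu$ and a $<^*$-increasing sequence
$\langle f_\alpha\mid\alpha<\mu^+\rangle$ in $\prod_{\xi<\kappa}\mu_\xi$
such that every $h\in\prod_{\xi<\kappa}\mu_\xi$ satisfies $h<^*f_\alpha$
for some $\alpha$.
\end{fact}

Such a sequence is called a \emph{scale}. By dropping an initial segment
of the coordinates we can make $\mu_0$ as large below $\mu$ as we wish.

\begin{fact}\label{pigeon}
Let $\tau\neq\sigma$ be regular cardinals. If a set $U$ of cardinality
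$\tau$ is covered by an increasing chain of length $\sigma$, then some
member of the chain contains $\tau$ points of $U$.
\end{fact}

Indeed, for $\sigma<\tau$ this is the regularity of $\tau$, and for
$\sigma>\tau$ some member contains all of $U$.

\begin{definition}
Let $\mu$ be an infinite cardinal, $\kappa=\cf\mu$, and $\theta$ a
regular cardinal. The pair $(\mu,\theta)$ is \emph{admissible} if one of
the following holds:
\begin{enumerate}
\item[(R)] $\mu$ is regular and $\theta\leq\mu$;
\item[(S)] $\kappa<\theta$ and $\mu=\theta^{+\kappa}$.
\end{enumerate}
\end{definition}

In both cases, $\theta<\mu$ implies $\theta\neq\kappa$.

\begin{lemma}\label{cover}
Assume {\rm(S)} and let $|W|<\mu$. There is a family $\Y$ of at most
$|W|+\theta$ subsets of $W$, each of cardinality less than $\theta$, with
the following property. For every unbounded $U\subseteq\kappa$ and every
$g\colon U\to W$, there is $Y\in\Y$ such that $g^{-1}[Y]$ is unbounded in
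$\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\rho=|W|$, and may assume $W=\rho$. If
$\rho<\theta$, take $\Y=\{W\}$. Otherwise $\rho=\theta^{+\beta}$ with
$\beta<\kappa$. Then either $\rho$ is regular and greater than $\kappa$,
or $\cf\rho=\cf\beta<\kappa$. So by Fact~\ref{pigeon}, for each $g$ as
above there is $\alpha<\rho$ with $g^{-1}[\alpha]$ unbounded in $\kappa$.
Let $\Y$ be the union of the families already found for the ordinals
$\alpha<\rho$.
\end{proof}

\section{Ladders and closed sets}\label{closed}

In this section and the next, $(\mu,\theta)$ is an admissible pair,
$\kappa=\cf\mu$, and $\lambda=\mu^+$. We begin by choosing functions
$f_\alpha\colon\kappa\to\mu$, for $\alpha<\lambda$, and a set
$E\subseteq\lambda\cap\Cof(\theta)$.

In case (R), any $\mu$ functions from $\mu$ to $\mu$ have a $<^*$-upper
bound. So we can take $\langle f_\alpha\mid\alpha<\lambda\rangle$ to be
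$<^*$-increasing. We put $E=\lambda\cap\Cof(\theta)$.

In case (S), let $\langle f_\alpha\mid\alpha<\lambda\rangle$ be a scale
in $\prod_{\xi<\kappa}\mu_\xi$ with $\mu_0>\theta$. For $Y\subseteq\mu$
put
\[
 J(Y)=\{\alpha<\lambda\mid f_\alpha(\xi)\in Y
 \text{ for unboundedly many }\xi<\kappa\}.
\]
Let $E$ consist of those $\delta\in\lambda\cap\Cof(\theta)$ such that
$J(Y)\cap\delta$ is bounded in $\delta$ for every $Y\subseteq\mu$ with
$|Y|<\theta$.

\begin{lemma}\label{stat}
The set $E$ is stationary in $\lambda$.
\end{lemma}

\begin{proof}
Only case (S) needs an argument. Given a cub $C$, define
$h_j\in\prod_{\xi<\kappa}\mu_\xi$ and $\alpha_j\in C$ by recursion on
$j<\theta$. Put
\[
 h_j(\xi)=\sup_{i<j}\bigl(\max\{h_i(\xi),f_{\alpha_i}(\xi)\}+1\bigr),
\]
and choose $\alpha_j\in C$ above all earlier $\alpha_i$ so that
$h_j<^*f_{\alpha_j}$. Let $\delta=\sup_j\alpha_j$ and
$h(\xi)=\sup_jh_j(\xi)$. Then $\delta\in C\cap\Cof(\theta)$, every
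$h(\xi)$ has cofinality $\theta$, and $f_\alpha<^*h$ for all
$\alpha<\delta$.

Let $Y\subseteq\mu$ with $|Y|<\theta$. Each set $Y\cap h(\xi)$ is bounded
in $h(\xi)$. As $\kappa<\theta$, there is a single $j<\theta$ such that
$Y\cap h(\xi)\subseteq h_j(\xi)$ for all $\xi$. If
$\alpha_j<\alpha<\delta$, then $h_j<^*f_\alpha<^*h$, so
$f_\alpha(\xi)\notin Y$ for all large $\xi$. Thus
$J(Y)\cap\delta\subseteq\alpha_j+1$, and $\delta\in E$.
\end{proof}

For each $\delta\in E$ fix a \emph{ladder}, that is, a strictly
increasing cofinal map $c_\delta\colon\theta\to\delta$.

\begin{definition}\label{sep}
An ordinal $\delta\in E$ is \emph{separated from} $D\subseteq E$ if there
are $i_0<\theta$ and $\xi_0<\kappa$ such that
\[
 \bigl(c_\delta(i),f_\delta(\xi)\bigr)\neq
 \bigl(c_\eta(i),f_\eta(\xi)\bigr)
 \quad\text{whenever }\eta\in D,\ i_0\leq i<\theta,\
 \xi_0\leq\xi<\kappa.
\]
The set $D$ is \emph{closed} if every $\delta\in E\setminus D$ is
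separated from $D$.
\end{definition}

If $\delta$ is separated from $D$ and from $D'$, then it is separated
from $D\cup D'$. Hence the union of two closed sets is closed. For
$\eta\neq\delta$ we have $c_\eta(i)\neq c_\delta(i)$ for all large $i$.
Since $\theta$ is regular, it follows that
\begin{equation}\label{tiny}
 \text{every subset of $E$ of cardinality less than $\theta$ is closed.}
\end{equation}

For the remainder of this section assume $\theta<\mu$, and fix a
sufficiently large regular cardinal $\chi$.

\begin{definition}
A \emph{model} is an elementary submodel $M$ of $(H(\chi),\in)$ such that
$|M|<\mu$, $\theta\subseteq M$, and $\mu$, $\theta$, $E$,
$\langle f_\alpha\mid\alpha<\lambda\rangle$,
$\langle c_\delta\mid\delta\in E\rangle$ belong to $M$. For regular
$\sigma$, a \emph{$\sigma$-limit} is a set $N$ that is the union of an
increasing chain $\langle M_i\mid i<\sigma\rangle$ of models with
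$M_i\in N$ for all $i$.
\end{definition}

Such an $N$ is an elementary submodel of $H(\chi)$, and
\begin{equation}\label{absorb}
 \text{if $A\in N$ and $|A|\leq|M_i|$ for some $i$, then
 $A\subseteq N$,}
\end{equation}
because $N$ contains a map from $M_i$ onto $A$ when $A$ is nonempty.

\begin{proposition}\label{key}
\begin{enumerate}
\item[(a)] If $\sigma\neq\theta$ and $L$ is a union of fewer than
$\theta$ many $\sigma$-limits, then $E\cap L$ is closed.
\item[(b)] If $N$ is a $\sigma$-limit, for any regular $\sigma$, then
$E\cap N$ is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
A model containing $\eta\in E$ includes $\ran c_\eta$. Therefore, for any
union $L$ of models and any $\delta\in E$,
\begin{equation}\label{bounded}
 \text{if $L\cap\delta$ is bounded in $\delta$, then $\delta$ is
 separated from $E\cap L$.}
\end{equation}

(a) Let $N=\bigcup_{i<\sigma}M_i$ be a $\sigma$-limit with
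$\sigma\neq\theta$, and suppose that $\delta\in E$ and $N\cap\delta$ is
unbounded in $\delta$. Apply Fact~\ref{pigeon} to a cofinal subset of
$N\cap\delta$ of order type $\theta$. We find that $\delta$ is a limit
point of $M_i\cap\lambda$ for some $i$. The set of limit points of
$M_i\cap\lambda$ belongs to $N$ and has cardinality at most $|M_i|$, so
$\delta\in N$ by \eqref{absorb}.

Now let $L$ be as in (a) and $\delta\in E\setminus L$. We have shown that
each of the $\sigma$-limits making up $L$ meets $\delta$ in a bounded
set. As $\cf\delta=\theta$, so does $L$, and \eqref{bounded} applies.

(b) By (a) we may assume that $N=\bigcup_{i<\theta}M_i$ is a
$\theta$-limit. Let $\delta\in E\setminus N$. By \eqref{bounded} we may
assume that $N\cap\delta$ is unbounded in $\delta$.

In case (R) we have $|N|<\mu=\kappa$. For each $\eta\in E\cap N$, the
functions $f_\eta$ and $f_\delta$ differ from some point on. These points
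have a common bound $\xi_0<\kappa$, so $\delta$ is separated from
$E\cap N$.

In case (S) we have $\kappa<\theta$, so $\ran f_\eta\subseteq N$ for all
$\eta\in E\cap N$. It is thus enough to show that
$U=\{\xi<\kappa\mid f_\delta(\xi)\in N\}$ is bounded in $\kappa$. Suppose
not. Since $\kappa<\theta$, there is $i$ with
$f_\delta[U]\subseteq W=M_i\cap\mu$. We have $W\in N$, so $N$ contains a
family $\Y$ as in Lemma~\ref{cover} for $W$, and $\Y\subseteq N$ by
\eqref{absorb}. This gives a set $Y\in N$ with $Y\subseteq\mu$,
$|Y|<\theta$ and $\delta\in J(Y)$. By the definition of $E$, the set
$J(Y)\cap\delta$ is bounded in $\delta$. Choose $\gamma\in N\cap\delta$
above it. Then
\[
 \delta=\min\bigl(J(Y)\setminus\gamma\bigr)\in N,
\]
a contradiction.
\end{proof}

The proposition will be applied to chains of the following kind.

\begin{definition}
Let $\rho\leq\mu$ be an infinite cardinal. A \emph{tower} is an
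increasing continuous sequence $\langle N_j\mid j\leq\rho\rangle$ such
that $N_0=\emptyset$ and each $N_{j+1}$ is an $\omega$-limit of
cardinality at most $|j|+\theta$ with $N_j\in N_{j+1}$.
\end{definition}

Towers can be built one step at a time. Given $N_j$, which has
cardinality at most $|j|+\theta<\mu$, we obtain $N_{j+1}$ by $\omega$
applications of the L\"owenheim--Skolem theorem, and we can make it
include any prescribed countable subset of $E$. Each $N_{j+1}$ is itself
a model, so $N_j$ is a $\cf(j)$-limit when $j$ is a limit ordinal. By
Proposition~\ref{key}(b), \emph{all the sets $E\cap N_j$ are closed}.

\section{Building blocks and game-free groups}\label{groups}

\begin{definition}\label{block}
Let $S$ be a finite nonempty set of regular cardinals. Consider a free
group $F$ with $|F|\leq\max S$, a linearly independent family
$\langle k_t\mid t\in T\rangle$ in $F$, and maps
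$r_\sigma\colon T\to\sigma$ for $\sigma\in S$. For $A\subseteq T$, let
$K(A)$ be the subgroup generated by $\{k_t\mid t\in A\}$. Call $A$
\emph{small} if there are ordinals $\alpha_\sigma<\sigma$ such that
\[
 A\subseteq\{t\in T\mid r_\sigma(t)<\alpha_\sigma
 \text{ for some }\sigma\in S\}.
\]
These data form an \emph{$S$-block} if
\begin{enumerate}
\item[(B1)] $F/K(T)$ is not free;
\item[(B2)] $F/K(A)$ is free for every small $A$.
\end{enumerate}
\end{definition}

If $A\subseteq A'$, then $K(A')/K(A)$ is free, so $F/K(A)$ is free
whenever $F/K(A')$ is. Thus in checking (B2) we may enlarge $A$.

We keep the notation of Section~\ref{closed}, allowing $\theta=\mu$
again. Suppose we are given an $S$-block with $\theta,\kappa\in S$ and
$\max S\leq\mu$. For $\delta\in E$ and $t\in T$ put
\[
 a_\delta(t)=\bigl(t,\ c_\delta(r_\theta(t)),\
 f_\delta(r_\kappa(t))\bigr)\in T\times\delta\times\mu.
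\]
Let $F_\delta$ be a copy of $F$, with $k_{\delta,t}$ the copy of $k_t$.
For $D\subseteq E$ define
\[
 X_D=\bigcup_{\delta\in D}\ran a_\delta,\qquad
 P_D=\Z^{(X_D)}\oplus\bigoplus_{\delta\in D}F_\delta\subseteq P_E,
\]
and let $R_D$ be the subgroup of $P_D$ generated by the elements
\[
 k^*_{\delta,t}=k_{\delta,t}-a_\delta(t)\qquad(\delta\in D,\ t\in T).
\]
Our group is $G=P_E/R_E$. We write $G_D$ for the image of $P_D$ in $G$.
The map $D\mapsto G_D$ is monotone and preserves unions, $G_\emptyset=0$,
and $|G_D|\leq|D|+\mu$.

The independence of the $k_t$ has the following consequence.
\begin{equation}\label{indep}
 \begin{minipage}{0.8\textwidth}
 If an integer combination of the elements $k^*_{\eta,t}$ has zero
 component in $F_\delta$, then its coefficients at all the pairs
 $(\delta,t)$ vanish.
 \end{minipage}
\end{equation}
Hence the $k^*_{\delta,t}$ are linearly independent, and
$R_E\cap P_D=R_D$. So $G_D$ is naturally isomorphic to $P_D/R_D$.

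\begin{lemma}\label{step}
Let $D\subseteq E$, $\delta\in E\setminus D$, and
$A=\{t\in T\mid a_\delta(t)\in X_D\}$. Then
\[
 G_{D\cup\{\delta\}}/G_D\cong F/K(A).
\]
This group is nonzero, and it is free if $\delta$ is separated from $D$.
\end{lemma}

\begin{proof}
The quotient is $P_{D\cup\{\delta\}}/(P_D+R_{D\cup\{\delta\}})$. It is
obtained from $F_\delta$ by adding free generators $a_\delta(t)$ for
$t\notin A$, and then imposing the relations $k_{\delta,t}=0$ for
$t\in A$ and $k_{\delta,t}=a_\delta(t)$ for $t\notin A$. As $a_\delta$ is
injective, the relations of the second kind just eliminate the added
generators. What remains is $F/K(A)$, which maps onto the nonzero group
$F/K(T)$.

Suppose $i_0$ and $\xi_0$ witness that $\delta$ is separated from $D$. If
$t\in A$, then comparing first coordinates gives $a_\delta(t)=a_\eta(t)$
for some $\eta\in D$. Therefore $r_\theta(t)<i_0$ or
$r_\kappa(t)<\xi_0$. So $A$ is small and (B2) applies.
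\end{proof}

\begin{lemma}\label{nonfree}
The group $G$ has cardinality $\lambda$ and is not free.
\end{lemma}

\begin{proof}
The groups $G_{E\cap\alpha}$, $\alpha<\lambda$, have cardinality at most
$\mu$ and form a continuous chain with union $G$. By Lemma~\ref{step} the
chain grows at every $\alpha\in E$, so $|G|=\lambda$.

For each $\alpha<\lambda$, at most $\mu$ points of $X_E$ have middle
coordinate below $\alpha$. Hence, for cub many $\delta$, every point of
$X_E$ with middle coordinate below $\delta$ lies in $X_{E\cap\delta}$. If
such a $\delta$ is in $E$, then $\ran a_\delta\subseteq X_{E\cap\delta}$,
and Lemma~\ref{step} shows that $G/G_{E\cap\delta}$ contains a copy of
the nonfree group $F/K(T)$. As $E$ is stationary, $G$ is not free, by
Fact~\ref{free}(a) and (c).
\end{proof}

\begin{lemma}\label{over}
If $B\subseteq E$ is closed, $D\subseteq E$, and $|D|\leq\mu$, then
$G_{B\cup D}/G_B$ is free. In particular, $G_D$ is free.
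\end{lemma}

\begin{proof}
We use induction on $\rho=|D|$, for all closed $B$ at once.

If $\rho\leq\theta$, list $D\setminus B$ without repetitions in order
type at most $\theta$. By \eqref{tiny}, the union of $B$ with any proper
initial segment of the list is closed. So Lemma~\ref{step} and
Fact~\ref{free}(b) give the claim.

If $\rho>\theta$, then $\theta<\mu$. Enumerate $D$ in order type $\rho$,
and build a tower $\langle N_j\mid j\leq\rho\rangle$ with the $j$th
element of $D$ in $N_{j+1}$. The sets $B_j=B\cup(E\cap N_j)$ are closed,
and $|B_{j+1}\setminus B_j|\leq|j|+\theta<\rho$ for $j<\rho$. By the
induction hypothesis, every $G_{B_{j+1}}/G_{B_j}$ is free. Hence
$G_{B_\rho}/G_B$ is free, and so is its subgroup $G_{B\cup D}/G_B$.

The last assertion is the case $B=\emptyset$.
\end{proof}

\begin{proposition}\label{game}
If $\theta<\mu$, then $G$ is $(\mu\cdot\theta)$-game-free.
\end{proposition}

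\begin{proof}
The game consists of $\theta$ periods of length $\mu$. During period
$\alpha$, player~II builds a tower $\langle N^\alpha_j\mid
j\leq\mu\rangle$, one step in each round. For $s=\mu\cdot\alpha+j$, where
$\alpha<\theta$ and $j<\mu$, put
\[
 B_s=(E\cap N^\alpha_j)\ \cup\
 \Bigl(E\cap\bigcup_{\beta<\alpha}N^\beta_\mu\Bigr).
\]
These sets form an increasing continuous chain, and $|B_s|\leq\mu$. Each
$N^\beta_\mu$ is a $\kappa$-limit, and $\kappa\neq\theta$. So by
Proposition~\ref{key}, $B_s$ is the union of two closed sets and is
therefore closed, whichever towers II chooses.

Fix a basis $V$ of the free group $\Phi$ of rank $\lambda$. Player~II
also builds an increasing continuous chain of sets $V_s\subseteq V$ with
$|V_s|\leq\mu$, and an increasing continuous chain of isomorphisms
$\pi_s\colon G_{B_s}\to\Z^{(V_s)}$. At the start $B_0=V_0=\emptyset$, and
at limit rounds II takes unions.

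Suppose that I has moved in round $s=\mu\cdot\alpha+j$. Player~II picks a
countable $D\subseteq E$ such that $D\setminus B_s$ is infinite and $G_D$
contains the elements of $G$ just played. Then II chooses
$N^\alpha_{j+1}\supseteq D$, which determines $B_{s+1}$. By
Lemma~\ref{over}, $G_{B_{s+1}}/G_{B_s}$ is free, of some rank
$\rho\leq\mu$. By Lemma~\ref{step} this quotient has an infinite strictly
increasing chain of subgroups, so $\rho$ is infinite. Thus II can choose
$V_{s+1}\supseteq V_s$ such that $|V_{s+1}\setminus V_s|=\rho$ and
$\Z^{(V_{s+1})}$ contains the elements of $\Phi$ just played. By
Fact~\ref{free}(a), $\pi_s$ extends to an isomorphism
$\pi_{s+1}\colon G_{B_{s+1}}\to\Z^{(V_{s+1})}$. Player~II replies with a
countable part of $\pi_{s+1}$ covering the move of I.

All the replies are included in the isomorphism $\bigcup_s\pi_s$, so II
wins.
\end{proof}

\section{Conclusion}\label{conclusion}

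It remains to find admissible pairs and blocks for the cardinals in $\C$.
Every member of $\C$ is $\aleph_0$ or a successor cardinal, and hence is
regular.

\begin{lemma}\label{arith}
Let $\mu$ be infinite and $\mu^+\in\C$. Then $\cf\mu\in\C$. If $\mu$ is
singular and $\sigma\in\C$ is less than $\mu$, then there is
$\theta\in\C$ such that $\sigma\leq\theta<\mu$ and $(\mu,\theta)$ is
admissible.
\end{lemma}

\begin{proof}
By the minimality of $\C$, either $\mu\in\C$ or $\mu=\nu^{+\kappa}$ with
$\nu,\kappa\in\C$. In the first case $\mu$ is regular and we are done. In
the second case $\mu$ is an uncountable limit cardinal of cofinality
$\kappa$. Since $\kappa$ is $\aleph_0$ or a successor cardinal,
$\kappa<\mu$. Put $\theta=\max\{\sigma,\nu,\kappa\}^+$. Then
$\theta\in\C$ and $\kappa<\theta<\mu$. Moreover $\theta=\nu^{+\beta}$ for
some $\beta<\kappa$, and $\beta+\kappa=\kappa$, so
$\theta^{+\kappa}=\mu$.
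\end{proof}

\begin{lemma}\label{blocks}
For every finite nonempty $S\subseteq\C$ there is an $S$-block.
\end{lemma}

\begin{proof}
We use induction on $\lambda=\max S$. If $\lambda=\aleph_0$, let $F$ be
free on $\{z_n\mid n<\omega\}$, and put $T=\omega$, $k_n=z_n-2z_{n+1}$
and $r_\omega(n)=n$. Then $F/K(T)\cong\Z[1/2]$ is not free, while
$F/K(\{0,\dots,m-1\})$ is free on $\{z_n\mid n\geq m\}$.

Now let $\lambda=\mu^+$ and $\kappa=\cf\mu$. By Lemma~\ref{arith},
$\kappa\in\C$ and there is $\theta\in\C$ with $(\mu,\theta)$ admissible
(for regular $\mu$, take $\theta=\mu$). The set
$S'=(S\setminus\{\lambda\})\cup\{\theta,\kappa\}$ is a subset of $\C$
with maximum at most $\mu$. So there is an $S'$-block, and we carry out
the construction of Section~\ref{groups} with it. We claim that the free
group $P_E$, the independent family
$\langle k^*_{\delta,t}\mid(\delta,t)\in E\times T\rangle$, and the maps
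\[
 r^*_\lambda(\delta,t)=\delta,\qquad
 r^*_\sigma(\delta,t)=r_\sigma(t)\quad(\sigma\in S\setminus\{\lambda\})
\]
form an $S$-block. We have $|P_E|=\lambda$, and (B1) is
Lemma~\ref{nonfree}.

For (B2), note that every small subset of $E\times T$ is contained in a
set $A^*=(D\times T)\cup(E\times A)$, where $D=E\cap\alpha$ for some
$\alpha<\lambda$ and $A$ is a small subset of $T$. Let $K^*$ be generated
by the $k^*_{\delta,t}$ with $(\delta,t)\in A^*$, and put
$P'=P_D\oplus\Z^{(X_E\setminus X_D)}$. By \eqref{indep},
$K^*\cap P'=R_D$. Hence
\[
 (P'+K^*)/K^*\cong G_D\oplus\Z^{(X_E\setminus X_D)},\qquad
 P_E/(P'+K^*)\cong\bigoplus_{\delta\in E\setminus D}F/K(A).
\]
The first group is free by Lemma~\ref{over}, and the second by (B2) for
the $S'$-block. Therefore $P_E/K^*$ is free.
\end{proof}

\begin{theorem}
Suppose that $\mu^+$ and $\sigma$ belong to $\C$ and $\sigma<\mu$. Then
there is a nonfree $(\mu\cdot\sigma)$-game-free group of cardinality
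$\mu^+$.
\end{theorem}

\begin{proof}
Choose $\theta\in\C$ such that $\sigma\leq\theta<\mu$ and $(\mu,\theta)$
is admissible: take $\theta=\sigma$ if $\mu$ is regular, and use
Lemma~\ref{arith} otherwise. By Lemmas~\ref{arith} and~\ref{blocks} there
is a $\{\theta,\cf\mu\}$-block. Let $G$ be the group built from it in
Section~\ref{groups}. It is nonfree and of cardinality $\mu^+$ by
Lemma~\ref{nonfree}, and $(\mu\cdot\theta)$-game-free by
Proposition~\ref{game}. Finally, $\mu\cdot\sigma\leq\mu\cdot\theta$.
\end{proof}

Theorem~\ref{main} is the case $\sigma=\aleph_1$.

\end{document}
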